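# The Bers isomorphism for Schottky groups and its inverse from one residue computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Schottky group, the map sending a Bers potential to its Eichler cocycle is bijective, and its inverse is a contour integral of the Green's function. Existing proofs obtain surjectivity from the Riemann–Roch theorem and then derive the inverse separately. We obtain both at once by computing the residues of a rational function. The dimension of the space of holomorphic $N$-differentials comes out as a corollary.

## 1. Introduction

**Known results.** Bers [B1, B2] introduced potentials of holomorphic $N$-differentials, the Poincaré series that produces them, and the resulting injection $\beta$ into Eichler cohomology. For Schottky groups, $\beta$ is bijective. McIntyre and Takhtajan [MT], following Martinec [M], built the Green's function from Bers' series and constructed normalized bases of differentials.

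Tuite [T] reformulated Bers' theorem as an isomorphism $\alpha$ between potentials and cocycles (Proposition 2.2), and expressed $\alpha^{-1}$ through the Green's function (Proposition 4.3). We take these two statements together as the main theorem of [T].

The proof in [T], and the later version by Tuite and Welby [TW], start from Bers' series and the injectivity of $\alpha$. They then proceed in four stages:

1. Count dimensions, using Riemann–Roch, to obtain surjectivity.
2. Prove a period relation by Stokes' theorem on a fundamental domain.
3. Prove a second period relation for a form with a pole. This is done by excising a small disc in [T], and by an expansion theorem for meromorphic forms in [TW].
4. Combine the two relations, using dual bases, to obtain the inverse.

**What is new.** We replace these four stages by one observation, Lemma 2: *the period of Bers' series against any cocycle is a piecewise polynomial function of the pole, and its jumps are the values of the cocycle.* This lets us write down a potential with a prescribed cocycle. Both period relations and the inversion formula are then read off from the construction.

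The proof uses no Riemann–Roch theorem, Serre duality, Hodge theory or comparison of dimensions. Given injectivity and the existence of potentials, surjectivity is equivalent to the Riemann–Roch formula for $N$-differentials. Thus the earlier proofs import that half of the theorem, whereas here it is proved.

The other ingredients are classical. Lemma 1 and the Stokes argument for injectivity go back to Bers. The papers [T, TW] quote Lemma 1; we prove it in §5 so that nothing is hidden. Periods and cohomology classes of Poincaré series of rational functions were studied by Hejhal [H] and Kra [K], and I claim no novelty for integrating such a series term by term. The invariance argument in Step 2 is modelled on Teichmüller's lemma on infinitesimally trivial Beltrami differentials.

## 2. Statement

**The group.** Fix $g\ge2$ and $N\ge2$. Let $C_{\pm1},\dots,C_{\pm g}\subset\mathbb C$ be smooth Jordan curves with disjoint closed interiors, oriented counterclockwise. Let $D\ni\infty$ be their common exterior. For $1\le a\le g$, let $\gamma_a$ be a Möbius map taking the exterior of $C_a$ onto the interior of $C_{-a}$.

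The $\gamma_a$ freely generate a Schottky group $\Gamma$, with infinite, nowhere dense limit set $\Lambda$. The group acts freely and discontinuously on $\Omega=\widehat{\mathbb C}\setminus\Lambda$, with compact quotient $X$. The curves $\gamma C_b$, for $\gamma\in\Gamma$ and $1\le b\le g$, are pairwise disjoint and cut $\Omega$ into the tiles $\gamma D$. The tiles $D$ and $\gamma_a^{-1}D$ are adjacent along $C_a$.

**Forms.** We identify an $n$-form $h(x)\,dx^n$ with its coefficient $h$. Regularity at $\infty$ refers to the coordinate $1/x$. Let $H$ be the space of $\Gamma$-invariant holomorphic $N$-forms on $\Omega$.

On $(1-N)$-forms write $f|\gamma=(f\circ\gamma)(\gamma')^{1-N}$. The holomorphic $(1-N)$-forms on the sphere make up the space $\Pi$ of polynomials of degree at most $2N-2$. Let $Z^1$ be the space of cocycles, that is, maps $\xi:\Gamma\to\Pi$ with
$$\xi[\gamma\lambda]=\xi[\gamma]|\lambda+\xi[\lambda].$$
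A cocycle is determined by its values on the generators. Let $H^1$ be the quotient of $Z^1$ by the coboundaries $\gamma\mapsto p|\gamma-p$, where $p\in\Pi$.

**Pairings.** Let $\rho\,|dx|^2$ be the lift to $\Omega$ of any smooth conformal metric on $X$. In [T] it is the Poincaré metric. For $\phi\in H$, put $\mu_\phi=\bar\phi\rho^{1-N}$ on $\Omega$ and $\mu_\phi=0$ on $\Lambda$. For an invariant meromorphic $N$-form $\theta$ with at most simple poles, define
$$\langle\theta,\phi\rangle=\iint_D\theta\,\mu_\phi\,d^2x,\qquad
\{\theta,\xi\}=\frac1{2\pi i}\sum_{a=1}^g\oint_{C_a}\theta\,\xi[\gamma_a]\,dx.$$
The second pairing requires that no pole lie on a curve $C_a$.

**Potentials.** A *potential* of $\phi\in H$ is a continuous function $f$ on $\mathbb C$ such that
$$\partial_{\bar y}f=\pi\mu_\phi\ \text{ as distributions},\qquad f(y)=O(|y|^{2N-2})\ \text{ as }y\to\infty.$$
This is Bers' definition with the normalization of [T]; see the remark at the end of §3. Let $\mathcal F$ be the space of all potentials of elements of $H$.

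By Weyl's lemma and Liouville's theorem, the potentials of $0$ are exactly the elements of $\Pi$. Locally on $\Omega$, a potential differs from a smooth solution of the same equation by a holomorphic form. At $\infty$ this uses the growth condition to remove the singularity. So a potential is a smooth form on $\Omega$ and solves its equation on the whole sphere.

The equation is $\Gamma$-invariant, so if $f$ is a potential of $\phi$, then so is $f|\gamma$. We therefore have maps
$$\alpha:\mathcal F\to Z^1,\quad(\alpha f)[\gamma]=f|\gamma-f,\qquad\qquad
\beta:H\to H^1,\quad\beta\phi=[\alpha f],$$
where $f$ is any potential of $\phi$. One exists by Lemma 1 below.

**Forms with one pole.** For $y\in\Omega$, let $M_y$ be the set of invariant meromorphic $N$-forms whose only pole on $X$ is at $y$, with principal part $1/(x-y)$. We keep $y$ off the orbit of $\infty$; the formulas extend there by continuity, as identities of forms.

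Two elements of $M_y$ differ by an element of $H$. If $\theta\in M_{\gamma y}$, then $\theta(x)=\theta(\gamma x)\gamma'(x)^N$ has principal part $\gamma'(y)^{N-1}/(x-y)$ at $y$. Hence
$$\gamma'(y)^{1-N}M_{\gamma y}=M_y.\tag{1}$$

A *Green's function* is a kernel $G(x,y)=G_y(x)$ with $G_y\in M_y$ which is an invariant $(1-N)$-form in $y$ and satisfies
$$\partial_{\bar y}\Big(G(x,y)-\frac1{x-y}\Big)=\pi\sum_j e_j(x)\,\mu_{e_j}(y)\tag{2}$$
wherever $y\ne\gamma x$ for all $\gamma\neq1$. Here $(e_j)$ is an orthonormal basis of $H$, which we shall see is finite-dimensional.

**Theorem.**

**(a)** *The map $\alpha$ is a linear isomorphism, and $\beta$ is an antilinear bijection.*

**(b)** *Let $f$ be a potential of $\phi$ and let $\xi=\alpha f$. Let $\lambda\in\Gamma$ and $\lambda y\in D$. Then*
$$\{\theta,\xi\}-\langle\theta,\phi\rangle=
\begin{cases}0,&\theta\in H,\\ f(y)+\xi[\lambda](y),&\theta\in M_y.\end{cases}$$

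**(c)** *There is a unique Green's function. For every $\xi\in Z^1$ and $\lambda y\in D$,*
$$(\alpha^{-1}\xi)(y)=\frac1{2\pi i}\sum_{a=1}^g\oint_{C_a}G(x,y)\,\xi[\gamma_a](x)\,dx-\xi[\lambda](y).$$

## 3. Proof

Choose distinct points $A_1,\dots,A_{2N-1}\in\Lambda$. Put $q(x)=\prod_j(x-A_j)$, and let $\ell_j\in\Pi$ be the Lagrange polynomials, so that $\ell_j(A_k)=\delta_{jk}$. Bers' kernel and series are
$$r(x,y)=\frac{q(y)}{(x-y)\,q(x)}=\frac1{x-y}-\sum_j\frac{\ell_j(y)}{x-A_j},\qquad
\psi_y(x)=\sum_{\gamma\in\Gamma}r(\gamma x,y)\,\gamma'(x)^N.\tag{3}$$

**Lemma 1 (Bers; proved in §5).** *The series converges locally uniformly in $(x,y)$, after omitting the term with a pole if there is one, and $\psi_y\in M_y$. Each $\phi\in H$ has a potential $F_\phi$ with $F_\phi(y)=-\langle\psi_y,\phi\rangle$.*

**Lemma 2.** *For each $\xi\in Z^1$ there is $P_\xi\in\Pi$ such that, for $1\le a\le g$,*
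$$\{\psi_y,\xi\}=\begin{cases}P_\xi(y),&y\in D,\\ P_\xi(y)+\xi[\gamma_a](y),&y\in\gamma_a^{-1}D.\end{cases}$$

*Proof.* Integrate term by term and take $\gamma x$ as the new variable:
$$\{\psi_y,\xi\}=\sum_{\gamma,b}\frac1{2\pi i}\oint_{\gamma C_b}r(x,y)\,p_{\gamma,b}(x)\,dx,\qquad p_{\gamma,b}=\xi[\gamma_b]|\gamma^{-1}\in\Pi.$$
Let $n$ denote the winding number. By (3) and Cauchy's formula, the $(\gamma,b)$ term equals
$$n(\gamma C_b,y)\,p_{\gamma,b}(y)+Q_{\gamma,b}(y),\qquad
Q_{\gamma,b}=-\sum_j n(\gamma C_b,A_j)\,p_{\gamma,b}(A_j)\,\ell_j\in\Pi.$$

A point $y\in D$ can be joined to $\infty$ without meeting any of the curves, so every $n(\gamma C_b,y)$ vanishes. Thus $\sum Q_{\gamma,b}$ converges at infinitely many points. By Lagrange interpolation it converges in $\Pi$. Call its sum $P_\xi$.

A point $y\in\gamma_a^{-1}D$ lies inside $C_a$ and can be joined to $\infty$ without meeting any other curve. So the only additional term is $p_{1,a}(y)=\xi[\gamma_a](y)$. ∎

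### Step 1: Injectivity

Let $f$ be a potential of $\phi$ with $\alpha f=0$. Then $f\phi\,dx$ is a smooth 1-form on the closed surface $X$, so
$$0=\int_X d(f\phi\,dx)=2\pi i\,\langle\phi,\phi\rangle.$$
Hence $\phi=0$ and $f$ is holomorphic. The meromorphic 1-form $f\psi_y\,dx$ on $X$ has at most one pole, with residue $f(y)$. The residue theorem gives $f=0$.

So $\mathcal F$ embeds in the finite-dimensional space $Z^1$. Since every $\phi$ has a potential, $H$ is also finite-dimensional.

### Step 2: A potential with a given cocycle

Let $\xi\in Z^1$. Let $\phi\in H$ represent the linear functional $\{\cdot,\xi\}$ on $H$, so that
$$L(\theta):=\{\theta,\xi\}-\langle\theta,\phi\rangle$$
vanishes on $H$. We claim that the potential
$$f=F_\phi+P_\xi$$
has cocycle $\xi$.

Let $y$ lie in any tile. Since $L$ vanishes on $H$, it takes a single value $u(y)$ on $M_y$. By (1), $u|\gamma=u$ for all $\gamma\in\Gamma$. Evaluating $L$ at $\psi_y$ by Lemmas 1 and 2 gives
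$$u=f\ \text{ on }D,\qquad u=f+\xi[\gamma_a]\ \text{ on }\gamma_a^{-1}D.$$
Therefore, on $\gamma_a^{-1}D$,
$$f|\gamma_a=u|\gamma_a=u=f+\xi[\gamma_a].$$
The polynomials $(\alpha f)[\gamma_a]$ and $\xi[\gamma_a]$ agree on an open set, so they are equal. Hence $\alpha f=\xi$.

Thus $\alpha$ is bijective. It carries $\Pi$ onto the coboundaries, and $\mathcal F/\Pi$ is antilinearly isomorphic to $H$. This proves (a).

It also proves (b). Indeed, $f$ is the only potential with cocycle $\xi$, the functional $L$ vanishes on $H$, and for $\lambda y\in D$ we have
$$u(y)=(u|\lambda)(y)=(f|\lambda)(y)=f(y)+\xi[\lambda](y).$$

### Step 3: The Green's function

Let $G_y$ be the unique element of $M_y$ orthogonal to $H$:
$$G_y=\psi_y-\sum_j\langle\psi_y,e_j\rangle\,e_j=\psi_y+\sum_jF_{e_j}(y)\,e_j.$$
By (1) and this uniqueness, $G$ is an invariant $(1-N)$-form in $y$. It satisfies (2) by Lemma 1. The difference of two Green's functions is a holomorphic invariant $(1-N)$-form in $y$, and so vanishes by the residue argument of Step 1.

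Taking $\theta=G_y$ in (b) gives the formula in (c). ∎

**Remark on the definition of a potential.** In [T], continuity and the differential equation are written only on $\Omega$. A further condition is implicit there: otherwise $1/(y-A_1)$ would be a potential of $0$, contrary to [T, Lemma 2.3]. We have used Bers' condition.

One could instead take solutions on $\Omega$ for which every $f|\gamma-f$ lies in $\Pi$. This is the weakest condition under which $\alpha$ is defined, and it gives the same space $\mathcal F$. To see this, subtract the potential with the same cocycle and apply Step 1, which uses $f$ only on $\Omega$. The theorem therefore holds under either reading.

## 4. Consequences

**Corollary 1.** $\dim H=(g-1)(2N-1)$.

*Proof.* Since $\Gamma$ is free, $Z^1\cong\Pi^g$. By (a), $\dim H+\dim\Pi=g\dim\Pi$. ∎

The results of [T] on normalized forms also follow. A *GEM form* is a kernel $\Psi_y=\psi_y+\sum_jp_j(y)\,\theta_j$, where the sum is finite, $p_j\in\Pi$ and $\theta_j\in H$.

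**Corollary 2** ([T, Propositions 2.4 and 2.5]).

**(i)** *Let $\Psi$ be a GEM form, let $\phi\in H$, and let $\xi$ be the cocycle of the potential $-\langle\Psi_y,\phi\rangle$. Then $\{\Psi_y,\xi\}=\xi[\lambda](y)$ whenever $\lambda y\in D$.*

**(ii)** *Let $\xi_1,\dots,\xi_d$ represent a basis of $H^1$. Put $\phi_s=\beta^{-1}[\xi_s]$, and define $\phi_s^\vee\in H$ by $\langle\phi_s^\vee,\phi_t\rangle=\delta_{st}$. Then the GEM form $\Psi_y=\psi_y-\sum_sP_{\xi_s}(y)\,\phi_s^\vee$ and this dual basis satisfy*
$$\{\phi_s^\vee,\xi_t\}=\delta_{st},\qquad \{\Psi_y,\xi_s\}=0\quad(y\in D),$$
$$\Psi_y-\gamma'(y)^{1-N}\Psi_{\gamma y}=\sum_s\xi_s[\gamma](y)\,\phi_s^\vee.$$

*Proof.* Part (i) is (b) with $\theta=\Psi_y$.

In (ii), Step 2 gives $-\langle\Psi_y,\phi_s\rangle=F_{\phi_s}(y)+P_{\xi_s}(y)=(\alpha^{-1}\xi_s)(y)$. The first two identities then follow from (b). Both sides of the third lie in $H$, by (1), and both have inner product $\xi_s[\gamma](y)$ with $\phi_s$. ∎

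Tuite's canonical GEM form is the case in which the $\xi_s$ are chosen among the cocycles $\xi_{ak}[\gamma_b](x)=\delta_{ab}(x-\gamma_a^{-1}\infty)^k$, with $0\le k\le2N-2$.

## 5. Proof of Lemma 1

This section does not depend on Lemma 2 or Steps 1–3. We use the standard fact that the Cauchy transform $-\iint\mu(x)(x-y)^{-1}d^2x$ of a bounded, compactly supported function $\mu$ is continuous and has $\partial_{\bar y}$-derivative $\pi\mu$.

**An estimate.** Each point of $\Omega$ lies in a disc $U$ disjoint from its other translates. The maps $\gamma\ne1$, restricted to $U$, omit $U$. After a rotation of the sphere they are therefore uniformly bounded there. By Cauchy's estimate and compactness, the derivatives $\|\gamma'\|$, measured in the spherical metric $\sigma=(1+|x|^2)^{-2}$, are uniformly bounded on $\overline D$.

Since $(\sigma/\rho)(\gamma x)=(\sigma/\rho)(x)\,\|\gamma'(x)\|^2$, the ratio $\sigma/\rho$ is bounded on $\Omega$. Also $|\phi|\rho^{-N/2}$ is bounded, because $X$ is compact. As $N\ge2$, we get
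$$\rho^{1-N/2}\le c\,(1+|x|^2)^{N-2},\qquad |\mu_\phi|\le c_\phi\,\rho^{1-N/2}.\tag{4}$$
By (3), $r(\cdot,y)$ has only simple poles and is $O(|x|^{-2N})$ at infinity. Hence
$$I(y)=\iint_\Omega|r(x,y)|\,\rho(x)^{1-N/2}\,d^2x$$
is finite and locally bounded for $y\in\mathbb C$.

**Convergence.** For any tile $T$, a change of variables gives
$$\iint_T\sum_\gamma\big|r(\gamma x,y)\,\gamma'(x)^N\big|\,\rho(x)^{1-N/2}\,d^2x=I(y).$$
So the series in (3) converges absolutely in $L^1_{\mathrm{loc}}$ on $\Omega\times(\Omega\cap\mathbb C)$. On a small bidisc, all its terms but at most one are holomorphic forms. The mean value inequality then gives locally uniform convergence.

The sum is invariant in $x$, and its poles lie on the orbit of $y$. Only the term $\gamma=1$ is singular at $x=y$. Thus $\psi_y\in M_y$.

**The potential.** For $y\in\mathbb C$, put
$$F_\phi(y)=-\iint_{\mathbb C}r(x,y)\,\mu_\phi(x)\,d^2x.$$
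Since $\gamma'(x)^N\mu_\phi(x)=\mu_\phi(\gamma x)\,|\gamma'(x)|^2$, the same change of variables gives $F_\phi(y)=-\langle\psi_y,\phi\rangle$.

For $R$ large and $|y|<R$, split the integral at $|x|=R$. The outer part is holomorphic in $y$. By (3) and (4), the inner part is a polynomial plus the Cauchy transform of the bounded function $\mu_\phi\mathbf 1_{|x|<R}$. Hence $F_\phi$ is continuous and $\partial_{\bar y}F_\phi=\pi\mu_\phi$.

Finally,
$$\frac{F_\phi(y)}{q(y)}=-\iint_{\mathbb C}\frac{h(x)}{x-y}\,d^2x,$$
where $h=\mu_\phi/q$ is integrable and is $O(|x|^{-3})$ at infinity. The region $|x-y|\ge|y|/2$ contributes $O(|y|^{-1})$, and its complement contributes $O(|y|^{-2})$. Therefore $F_\phi(y)=O(|y|^{2N-2})$. ∎
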